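\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{construction}[lemma]{Construction}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\problem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textsc{#1}\hfill\textbf{Parameter:} $k$\\[1mm]
\textbf{Input:} #2\\[1mm]\textbf{Task:} #3\end{minipage}}\par\medskip}

\title{Finding Long Properly Colored Cycles, Paths, and Linkages\\ Is Fixed-Parameter Tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cycle in an edge-colored graph is \emph{properly colored} if consecutive edges have different colors. Directed cycles and the alternating cycles of a matching are special cases. Bellitto, Li, Okrasa, Pilipczuk, and Sorge asked whether finding a properly colored cycle of length at least $k$ is fixed-parameter tractable in $k$.

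We show that it is. Our algorithm is deterministic, runs in time $6.75^{k+o(k)}n^{\Oh(1)}$ for any number of colors, and also finds long paths between prescribed vertices. It rests on a structural fact about matchings: the first $k$ edges of a shortest properly colored path need not form a shortest path, but they do after at most $k$ other vertices are deleted. It follows that finding a long compatible $s$-$t$ path is fixed-parameter tractable on the whole tractable side of Szeider's dichotomy for forbidden transitions. We also find, in time $2^{\Oh(k\log k)}n^{\Oh(1)}$, a long properly colored cycle of minimum weight, and a long properly colored linkage of any number of terminals. The latter bound is new even for directed graphs.
\end{abstract}

\section{Introduction}

In many routing problems the edge by which a route may leave a vertex depends on the edge by which it arrived. The \emph{forbidden-transition graphs} of Kotzig~\cite{Kotzig} model this by listing the pairs of adjacent edges that may be used consecutively. A walk that obeys the list is \emph{compatible}. In this generality it is NP-complete to decide whether two vertices are joined by a compatible path~\cite{Szeider}.

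The central tractable case is that of edge-colored graphs, in which a walk is \emph{properly colored} if it changes color at every step. Properly colored $s$-$t$ paths and cycles can be found in polynomial time~\cite{GH,Szeider,Yeo}, and yet the model contains directed graphs, bidirected graphs, and alternating paths and cycles in general graphs; see~\cite{BJG}. One would like to know how much of the algorithmic theory of directed graphs extends to it.

A basic test is the search for a cycle of length \emph{at least} $k$. Every solution may be far longer than $k$, so color-coding~\cite{AYZ} does not apply directly. For directed graphs, Gabow and Nie~\cite{GN} proved fixed-parameter tractability. Fomin, Lokshtanov, Panolan, and Saurabh~\cite{FLPS} gave the first single-exponential algorithm, with running time $6.75^{k+o(k)}n^{\Oh(1)}$, and the base was later lowered~\cite{FLPSZ,Zehavi}. Bellitto, Li, Okrasa, Pilipczuk, and Sorge~\cite{BLOPS}, who began the parameterized study of forbidden transitions, close their paper by asking whether the problem remains fixed-parameter tractable for properly colored cycles.

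The single-exponential algorithms for directed graphs use the fact that a prefix of a shortest path is a shortest path. This fails for properly colored paths. Color the edges of the path $s,a,b,v,y,x,t$ alternately red and blue, starting with red, and add a blue edge $sx$ and a red edge $xv$. The original path is the only properly colored $s$-$t$ path. It reaches $v$ in three steps, while $s,x,v$ reaches $v$ in two steps and with the same color. The shortcut is useless because it occupies $x$, which is needed later with its colors in the opposite order. In matching theory this is known as the failure of \emph{BFS-honesty}, and it is a main source of difficulty in algorithms for shortest augmenting paths~\cite{IKY,Vazirani}.

\paragraph{Our results.}
In Section~\ref{sec:prefix} we show that this failure is caused by few vertices. If $P$ consists of the first $k$ edges of a shortest properly colored path, then deleting at most $k$ vertices outside $P$ destroys all shortcuts for $P$. The proof places three perfect matchings on one optimal face of the perfect matching polytope and examines the odd cuts that are tight for all three. The closest statements we know are Vazirani's limited BFS-honesty theorem~\cite{Vazirani}, which gives a condition for a prefix to be shortest, and the duality theory of Goldberg and Karzanov~\cite{GK}.

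In Section~\ref{sec:long} we answer the question of Bellitto et al. A shortest properly colored cycle or $s$-$t$ path among those of length at least $k$ can be found deterministically in time $6.75^{k+o(k)}n^{\Oh(1)}$ (Theorem~\ref{thm:main}). The outline of the algorithm, which separates a prefix of an optimal solution from another segment and then recovers it as a shortest path, comes from Zehavi~\cite{Zehavi} and Fomin et al.~\cite{FLPSZ}. The result of Section~\ref{sec:prefix} makes this outline work in the presence of colors. By a recent lower bound for directed graphs~\cite{ALSX}, the exponent of a deterministic algorithm cannot be made sublinear in $k$ unless $\mathrm{FPT}=\mathrm{W}[1]$.

With arbitrary nonnegative edge weights, we find a lightest properly colored cycle with at least $k$ edges in time $2^{\Oh(k\log k)}n^{\Oh(1)}$ (Theorem~\ref{thm:weighted}). We then return to forbidden transitions. Finding a long compatible $s$-$t$ path is fixed-parameter tractable in every polynomial case of Szeider's dichotomy~\cite{Szeider}, and finding a long compatible trail is fixed-parameter tractable for all transition systems.

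In Section~\ref{sec:linkage} we consider several paths at once. Given a set of terminals of any size, we find disjoint properly colored paths that pair them up and have total length at least $k$, in time $2^{\Oh(k\log k)}n^{\Oh(1)}$ (Theorem~\ref{thm:linkage}). This needs a different argument, based on Tutte's theorem. For the special case of $p$ disjoint paths between two vertex sets of a directed graph, the previous bound was $p^{\Oh(kp)}n^{\Oh(1)}$, due to Fomin, Golovach, Korhonen, Simonov, and Stamoulis~\cite{FGKSS}. That bound is $2^{\Oh(k^2\log k)}n^{\Oh(1)}$ when $p$ is proportional to $k$.

\section{Preliminaries}

Graphs are undirected and loopless, and may have parallel edges. Paths and cycles repeat no vertices, and their \emph{length} is their number of edges. We write $W[x,y]$ for the subpath of $W$ between $x$ and $y$, and $\delta(U)$ for the set of edges with exactly one end in $U$. In set operations a path stands for its edge set. The size of the input is $n$. All our algorithms are deterministic.

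It is convenient to let an edge have different colors at its two ends. A \emph{locally colored graph} assigns a color to every pair consisting of a vertex and an incident edge. A path or cycle is \emph{proper} if any two consecutive edges have different colors at the vertex between them. Edge-colored graphs are a special case. So are directed graphs: color each arc ``out'' at its tail and ``in'' at its head.

\paragraph{Weights.}
Given nonnegative integer weights $w_0$ on edges $e_1,\dots,e_m$, we define their \emph{perturbation} by $w(e_i)=2^mw_0(e_i)+2^{i-1}$. These weights are positive, distinct edge sets have distinct weights, and $w_0(A)<w_0(B)$ implies $w(A)<w(B)$. The \emph{standard weights} are the perturbation of $w_0\equiv1$. Under standard weights, a set with fewer edges is always lighter.

\paragraph{Matchings.}
Let $M$ be a matching. A vertex is \emph{exposed} if $M$ does not cover it. A path is \emph{alternating} if its edges lie alternately in and outside $M$, and \emph{augmenting} if in addition it joins two exposed vertices. An \emph{even $s$-$v$ path} is an alternating path that starts at an exposed vertex $s$ and reaches $v$ by an edge of $M$.

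\begin{theorem}[Edmonds~\cite{Edmonds}]\label{thm:edmonds}
The convex hull of the incidence vectors $\chi^N$ of the perfect matchings $N$ of a graph consists of the vectors $z\ge0$ such that $z(\delta(\{u\}))=1$ for every vertex $u$ and $z(\delta(U))\ge1$ for every vertex set $U$ of odd size. A lightest perfect matching can be found in polynomial time.
\end{theorem}

We use the following standard reduction to matchings; compare~\cite{Szeider}.

\begin{construction}\label{con}
Let $G$ be a locally colored graph with a set $T$ of terminals. We build a graph $H$ with a matching $M$. Each vertex $x\notin T$ is replaced by a \emph{gadget} with vertices $a_x,b_x$ and, for every color $c$ at $x$, vertices $x_c,x'_c$. The edges $a_xb_x$ and $x_cx'_c$ belong to $M$, and the edges $a_xx'_c$ and $b_xx'_c$ lie outside $M$. A terminal $x$ remains a single vertex, and we put $x_c=x$ for all $c$. An edge of $G$ with color $c$ at $x$ and color $d$ at $y$ becomes an edge $x_cy_d$ of the same weight. Edges inside gadgets have weight zero.
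\end{construction}

The exposed vertices of $H$ are the terminals. An alternating path that passes through the gadget of $x$ does so along $x_c,x'_c,a_x,b_x,x'_d,x_d$ with $c\ne d$, possibly with $a_x$ and $b_x$ exchanged. Every such passage uses $a_xb_x$, so a family of disjoint paths passes through each gadget at most once. Hence disjoint augmenting paths in $H$ \emph{project} to disjoint proper paths in $G$ that meet $T$ exactly in their ends. Conversely, such paths in $G$ \emph{lift} to $H$. Both operations preserve weight. Taking $T=\{s,t\}$, we see that for nonnegative weights a lightest proper $s$-$t$ path can be found in polynomial time: it is the projection of the path in $M\sd N$, where $N$ is a lightest perfect matching.

\paragraph{Derandomization.}
Let $\mathcal A$ be a weighted family of sets. A subfamily \emph{$q$-represents} $\mathcal A$ if, whenever $A\in\mathcal A$ is disjoint from a set $B$ of size at most $q$, the subfamily has a member that is disjoint from $B$ and no heavier than $A$. The next theorem gives the separating collections and representative families of~\cite[Section~4]{FLPS}, with their trade-off parameter set to $1/3$.

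\begin{theorem}[Fomin et al.~\cite{FLPS}]\label{thm:flps}
Let $V$ be a set of size at most $n$ and let $p,q\in\mathbb N$. The following bounds hold up to factors $2^{o(p+q)}n^{\Oh(1)}$.
\begin{enumerate}[(a)]
\item In time $3^p(3/2)^q$ one can list subsets of $V$ such that, for all disjoint $A,B\subseteq V$ with $|A|\le p$ and $|B|\le q$, some listed set contains $A$ and is disjoint from $B$.
\item Given a family $\mathcal A$ of $p$-element subsets of $V$ with nonnegative integer weights of $n^{\Oh(1)}$ bits, one can compute a subfamily of size at most $3^p(3/2)^q$ that $q$-represents $\mathcal A$, in time $(3^p+|\mathcal A|)(3/2)^q$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:labels}
Let $V$ be a set of size at most $n$ and let $a,b\in\mathbb N$. In time $(a+b)^{\Oh(a)}n^{\Oh(1)}$ one can list maps $\varphi\colon V\to\{0,\dots,a\}$ with the following property. For all distinct $x_1,\dots,x_a\in V$ and every set $B$ of at most $b$ other elements, some listed map is zero on $B$ and satisfies $\varphi(x_i)=i$ for all $i$.
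\end{lemma}
\begin{proof}
Naor, Schulman, and Srinivasan~\cite{NSS} construct, in time polynomial in $a+b+n$, a family of maps $f\colon V\to\{1,\dots,(a+b)^2\}$ such that each set of at most $a+b$ elements is mapped injectively by one of them. For each $f$ and each sequence of distinct values $\alpha_1,\dots,\alpha_a$, list the map that is $i$ on $f^{-1}(\alpha_i)$ and zero elsewhere.
\end{proof}

\section{Prefixes of shortest paths}\label{sec:prefix}

A prefix $P$ of a lightest augmenting path may have many lighter competitors. We show that they can all be destroyed by deleting edges from just one of them, the lightest. Part~(b) of the lemma is needed only for Theorem~\ref{thm:weighted}.

\begin{lemma}\label{lem:prefix}
Let $M$ be a matching in a graph $H$ that exposes exactly two vertices $s,t$, and let $w$ be nonnegative edge weights that vanish on $M$. Let $W$ be a lightest augmenting path, let $P=W[s,v]$ be a prefix that ends with an edge of $M$, and let $R$ be a lightest even $s$-$v$ path. There is a set $F\subseteq M\cap R\cap W[v,t]$ with the following properties.
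\begin{enumerate}[(a)]
\item Every even $s$-$v$ path without an edge of $F$ has weight at least $w(P)$.
\item $F$ is covered by at most $|P\setminus M|$ subpaths of $W[v,t]$, each of weight at most $w(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $d=w(W)$. Form $H^+$ by adding a new edge $f=st$ of weight $d$ and a new edge $g=vt$ of weight $d-w(R)$. Then
\[
N_0=M\cup\{f\},\qquad N_1=M\sd W,\qquad N_2=(M\sd R)\cup\{g\}
\]
are perfect matchings of $H^+$, each of weight $d$.

No perfect matching $N$ of $H^+$ is lighter. If $f\in N$, then $g\notin N$ and $w(N)\ge d$. If $g\in N$, then $M\sd(N\setminus\{g\})$ contains an even $s$-$v$ path, so $w(N)\ge w(R)+w(g)=d$. Otherwise $M\sd N$ contains an augmenting path of $H$, and again $w(N)\ge d$. Thus
\[
z=\tfrac13\bigl(\chi^{N_0}+\chi^{N_1}+\chi^{N_2}\bigr)
\]
has minimum weight in the perfect matching polytope of $H^+$.

The complement of an odd vertex set is odd and defines the same cut, so we only consider odd sets $U$ with $t\notin U$. Every perfect matching has an odd number of edges in $\delta(U)$. Call $U$ \emph{tight} if $z(\delta(U))=1$, that is, if each of $N_0,N_1,N_2$ has exactly one edge in $\delta(U)$. Consider the perfect matching
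\[
A=(M\sd P)\cup\{g\}\subseteq M\cup N_1\cup\{g\},
\]
and call a tight set $U$ \emph{critical} if $|A\cap\delta(U)|\ge3$.

\begin{claim}\label{cl:critical}
If $U$ is critical, then $v\in U$, $s\notin U$, and there are edges $h_U\in P\setminus M$ and $m_U\in M\cap W[v,t]$ such that
\[
A\cap\delta(U)=\{g,h_U,m_U\},\qquad W\cap\delta(U)=\{h_U,m_U\},\qquad R\cap\delta(U)=\{m_U\}.
\]
\end{claim}
\begin{proof}
Each of $M$, $N_1$, and $\{g\}$ has at most one edge in $\delta(U)$. Hence $A\cap\delta(U)$ consists of three distinct edges $m_U\in M$, $h_U\in N_1$, and $g$. They are the unique edges of $N_0$, $N_1$, and $N_2$ in $\delta(U)$, respectively. In particular $g\in\delta(U)$ and $f\notin\delta(U)$, so $v\in U$ and $s\notin U$.

From $h_U\in A\setminus M$ we get $h_U\in P$, and from $m_U\in A\cap M$ we get $m_U\notin P$. Since $m_U$ belongs to $M$ but to neither $N_1$ nor $N_2$, it lies on both $W$ and $R$. These paths have no further edges in $\delta(U)$, because $W\subseteq M\cup N_1$ and $R\subseteq M\cup(N_2\setminus\{g\})$.
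\end{proof}

Let $F=\{m_U: U\text{ is critical}\}$. To prove~(a), take an even $s$-$v$ path $P'$ without an edge of $F$, and consider the perfect matching $A'=(M\sd P')\cup\{g\}$. We check that
\[
z'=z+\varepsilon\bigl(\chi^{A'}-\chi^{A}\bigr)
\]
satisfies the constraints of Theorem~\ref{thm:edmonds} for small $\varepsilon>0$. The degree equations hold. So does nonnegativity, because $z$ is positive on $A$. Odd sets that are not tight have positive slack. If $U$ is tight but not critical, then $|A\cap\delta(U)|=1\le|A'\cap\delta(U)|$. If $U$ is critical, then $A'$ contains both $g$ and $m_U$, so by parity $|A'\cap\delta(U)|\ge3=|A\cap\delta(U)|$. Hence $z'$ lies in the polytope. Its weight is $d+\varepsilon(w(P')-w(P))$ and is at least $d$, which proves~(a).

For~(b), fix $h\in P\setminus M$ and consider the edges $m_U$ of the critical sets $U$ with $h_U=h$. It suffices to cover them by one subpath of $W[v,t]$ of weight at most $w(P)$. This is trivial if there are fewer than two. Otherwise let $m_{U_1}$ be the first and $m_{U_2}$ the last along $W$. Let $x$ be the end of $m_{U_1}$ outside $U_1$, and let $y$ be the end of $m_{U_2}$ inside $U_2$. The path $W$ enters $U_i$ by $h$ and leaves it by $m_{U_i}$. Its vertices in $U_2\setminus U_1$ are therefore exactly those of $W[x,y]$.

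The path $R$ enters $U_i$ by $m_{U_i}$ and never leaves. So $y$ is its first vertex in $U_2$, and $x$ is its last vertex outside $U_1$. As $x\in U_2$, the path $R$ traverses $m_{U_2}$, then a subpath $R[y,x]$ inside $U_2\setminus U_1$, and then $m_{U_1}$. Replacing $W[x,y]$ by the reverse of $R[y,x]$ thus gives an augmenting path. It follows that $w(W[x,y])\le w(R)\le w(P)$. Adding the edges $m_{U_1}$ and $m_{U_2}$, which have weight zero, gives the required subpath.
\end{proof}

We now translate the lemma to locally colored graphs. With the start vertex $s$ fixed, a \emph{$(v,c)$-path} is a proper $s$-$v$ path whose last edge does not have color $c$ at $v$. A lightest $(v,c)$-path can be found in polynomial time, by first deleting the edges that have color $c$ at $v$.

\begin{corollary}\label{cor:prefix}
Let $W$ be a lightest proper $s$-$t$ path in a locally colored graph $G$ with positive weights. Let $P=W[s,v]$ have length $k\ge1$, where $v\ne t$, and let $c$ be the color at $v$ of the next edge of $W$. There is a set $X\subseteq V(W)\setminus V(P)$ with $t\in X$ such that $P$ is a lightest $(v,c)$-path in $G-X$. Moreover:
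\begin{enumerate}[(a)]
\item if sets with fewer edges are always lighter, then $|X|\le k$;
\item if all other subpaths of $W$ of length $k$ are heavier than $P$, then $|X|\le3k^2+1$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Construction~\ref{con} with $T=\{s,t\}$. An even $s$-$v_c$ path ends with a complete passage through the gadget of $v$, so the projections of these paths are exactly the $(v,c)$-paths of $G-t$. Apply Lemma~\ref{lem:prefix} to a lift of $W$ and its prefix ending at $v_c$. Let $X$ consist of $t$ and the vertices whose gadgets contain an edge of $F$. All of them follow $v$ on $W$. A lift of a $(v,c)$-path of $G-X$ avoids $F$, so its weight is at least $w(P)$.

In case~(a), the projection of $R$ is no heavier than $P$ and hence has length at most $k$. Its at most $k-1$ inner vertices include $X\setminus\{t\}$. In case~(b), the lift of $P$ has $3k$ edges outside $M$. So $X\setminus\{t\}$ is covered by at most $3k$ subpaths of $W[v,t]$ of weight at most $w(P)$. Each has length less than $k$, and thus at most $k$ vertices.
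\end{proof}

\section{Long paths and cycles}\label{sec:long}

In this section we solve the following problem, as well as \textsc{Long Proper Cycle}, which asks for a proper cycle instead of an $s$-$t$ path.

\problem{Long Proper Path}{A locally colored graph $G$, distinct vertices $s,t$, and an integer $k\ge1$.}{Find a shortest proper $s$-$t$ path among those of length at least $k$, or report that there is none.}

\begin{theorem}\label{thm:main}
\textsc{Long Proper Path} and \textsc{Long Proper Cycle} can be solved in time $6.75^{k+o(k)}n^{\Oh(1)}$.
\end{theorem}

Once the first $k$ edges of a solution are known, one matching computation supplies the rest. We therefore compute a short list of candidates for these edges.

\subsection{Listing prefixes}

In this subsection $G$ has perturbed weights, $W=v_0,\dots,v_\ell$ is the unique lightest proper $s$-$t$ path of length at least $k$, and $P=W[s,v_k]$. If $W$ is short, then the usual dynamic program over representative families~\cite{FLPS} finds $P$.

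\begin{lemma}\label{lem:short}
In time $6.75^{k+o(k)}n^{\Oh(1)}$ one can compute a list of paths that contains $P$ whenever $\ell\le2k$.
\end{lemma}
\begin{proof}
Let $\mathcal P_0$ contain only the trivial path at $s$. For $j=1,\dots,k$, form all proper paths that extend a member of $\mathcal P_{j-1}$ by one edge. Group them by their last vertex and by the color of their last edge at that vertex. Regard each path $Q$ as the $j$-element set $V(Q)\setminus\{s\}$, keeping within a group only the lightest path for each set. Replace every group by a subfamily that $(2k-j)$-represents it, using Theorem~\ref{thm:flps}(b). Let $\mathcal P_j$ be the union of the results. Up to factors $2^{o(k)}n^{\Oh(1)}$, we have $|\mathcal P_j|\le3^j(3/2)^{2k-j}$, and step $j$ takes time
\[
3^j(9/4)^{2k-j}\le3^k(9/4)^k=6.75^k.
\]

Suppose that $\ell\le2k$. We show by induction that $W[s,v_j]\in\mathcal P_j$. By the hypothesis for $j-1$, this path is formed in step $j$. Its group therefore retains a path $Q$ that is no heavier and avoids the at most $2k-j$ vertices $v_{j+1},\dots,v_\ell$. Then $Q$ followed by $W[v_j,t]$ is a proper path of length $\ell$ that is no heavier than $W$. By uniqueness, $Q=W[s,v_j]$. We output $\mathcal P_k$.
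\end{proof}

If $W$ is long, then its last $k$ edges already guarantee the required length, and the part before them is subject to no length constraint.

\begin{lemma}\label{lem:long}
Suppose that $\ell>2k$. There are a color $c$ at $v_k$ and a set $B\subseteq V(G)\setminus V(P)$ such that $P$ is the unique lightest $(v_k,c)$-path in $G-B$. Under standard weights, $|B|\le2k$. If $P$ is the lightest subpath of $W$ of length $k$, then $|B|\le3k^2+k+1$.
\end{lemma}
\begin{proof}
Let $t'=v_{\ell-k}$ and $S=\{v_{\ell-k+1},\dots,v_\ell\}$. Let $c'$ be the color at $t'$ of the first edge of $W[t',t]$. Obtain $G'$ from $G-S$ by deleting the edges that have color $c'$ at $t'$. Appending $W[t',t]$ to any proper $s$-$t'$ path of $G'$ gives a proper $s$-$t$ path of length at least $k$. Hence $W[s,t']$ is a lightest proper $s$-$t'$ path of $G'$.

Since $k<\ell-k$, Corollary~\ref{cor:prefix} applies to this path and its prefix $P$. It gives a set $X$ containing $t'$, so $G'-X=G-(S\cup X)$. Take $B=S\cup X$. Uniqueness follows from the perturbation.
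\end{proof}

\subsection{The algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with paths and use standard weights. The algorithm has three steps.
\begin{enumerate}[(1)]
\item Compute the list of Lemma~\ref{lem:short}.
\item Apply Theorem~\ref{thm:flps}(a) to $V(G)$ with $p=k+1$ and $q=2k$. For every resulting set $L$ that contains $s$, every $v\in L\setminus\{s\}$, and every color $c$ at $v$ in $G$, compute the lightest $(v,c)$-path in $G[L]$. If it exists and has length $k$, add it to the list.
\item Extend each listed path to a lightest proper $s$-$t$ path, if possible. Return the lightest path obtained, or report that there is none.
\end{enumerate}
In Step~(3), a listed path that ends at $t$ is its own extension, and one that has $t$ as an inner vertex is discarded. For any other listed path $Q$, ending at $v$, we delete $V(Q)\setminus\{v\}$ and the edges that have the same color at $v$ as the last edge of $Q$. We then compute a lightest proper $v$-$t$ path. Since $3^k(3/2)^{2k}=6.75^k$, the running time is as claimed.

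Every path obtained is proper and has length at least $k$. So it suffices to show that $P$ is listed whenever $W$ exists. If $\ell\le2k$, this happens in Step~(1). Otherwise take $c$ and $B$ from Lemma~\ref{lem:long}. Some set $L$ in Step~(2) contains $V(P)$ and avoids $B$. The lightest $(v_k,c)$-path in $G[L]$ is then $P$.

For cycles we may assume that $k\ge2$. For an edge $e=st$, obtain $G_e$ by deleting every edge that has the color of $e$ at $s$ or the color of $e$ at $t$, including $e$ itself. The proper cycles through $e$ are exactly the proper $s$-$t$ paths of $G_e$, closed by $e$. We solve the path problem with parameter $k-1$ in every $G_e$ and return the shortest cycle found.
\end{proof}

\begin{theorem}\label{thm:weighted}
In a locally colored graph with nonnegative integer edge weights given in binary, a lightest proper cycle with at least $k$ edges, if there is one, can be found in time $2^{\Oh(k\log k)}n^{\Oh(1)}$.
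\end{theorem}
\begin{proof}
Assume $k\ge2$, perturb the weights, and put $k'=k-1$. For every edge $e$ and both orders $(s,t)$ of its ends, run the three steps above on $G_e$ with parameter $k'$, with one change. In Step~(2), use the sets $L=\{x:\varphi(x)\ne0\}$ given by Lemma~\ref{lem:labels} for $a=k'+1$ and $b=3k'^2+k'+1$. Return the lightest cycle found.

Let $C$ be the optimal cycle and let $P$ be its lightest subpath of length $k'$. Orient $C$, let $s$ be the first vertex of $P$, and let $e=ts$ be the edge preceding $P$. Then $W=C-e$ is the lightest proper $s$-$t$ path of length at least $k'$ in $G_e$. Its prefix $P$ is its lightest subpath of length $k'$. By Lemmas~\ref{lem:short} and~\ref{lem:long}, the path $P$ is listed, and so $C$ is found.
\end{proof}

The exponent in Theorem~\ref{thm:main} has the right order, already for edge-colored graphs with two colors. Given a directed graph, add a vertex with arcs to and from all others. Then subdivide each arc into a red edge at its tail and a blue edge at its head. The result has a properly colored cycle of length at least $2k+2$ if and only if the directed graph has a path on $k$ vertices. Ajaykrishnan et al.~\cite[Theorem~1.3]{ALSX} show that, unless $\mathrm{FPT}=\mathrm{W}[1]$, no deterministic algorithm finds such a path in time $2^{k/\sigma(k)}n^{\Oh(1)}$ for a computable, nondecreasing, unbounded function $\sigma$.

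\subsection{Forbidden transitions}

Consider a simple graph with a set of permitted transitions. The \emph{transition graph} of a vertex $v$ has the edges at $v$ as its vertices and the permitted pairs as its edges. Let $\mathcal A$ be a class of graphs closed under isomorphism and induced subgraphs. Call $\mathcal A$ \emph{hard} if it contains the four-vertex path $P_4$, or the paw (a triangle with a pendant edge), or $2K_2$ together with one of $P_3$ and $K_3$. Szeider~\cite{Szeider} proved that detecting a compatible $s$-$t$ path, when all transition graphs lie in $\mathcal A$, is NP-complete if $\mathcal A$ is hard and takes linear time otherwise. Long paths obey the same dichotomy.

\begin{corollary}
Consider the problem of detecting a compatible $s$-$t$ path of length at least $k$ when all transition graphs lie in $\mathcal A$. If $\mathcal A$ is hard, the problem is NP-complete for $k=1$. Otherwise it can be solved in time $6.75^{k+o(k)}n^{\Oh(1)}$.
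\end{corollary}
\begin{proof}
The first part is Szeider's theorem, so suppose that $\mathcal A$ is not hard. If $2K_2\in\mathcal A$, then all graphs in $\mathcal A$ have maximum degree at most one. A compatible $s$-$t$ path is then determined by its first edge, and we try every possibility.

Otherwise each graph in $\mathcal A$ has at most one component with an edge. If this component had an edge $xy$ and a third vertex adjacent to neither end, it would have a vertex at distance two from $\{x,y\}$, and hence an induced $P_4$ or paw. So the component is complete multipartite. At each vertex $v\notin\{s,t\}$, use its parts as colors. Delete the edges that are isolated in the transition graph of $v$, as no compatible $s$-$t$ path uses them. Choose the colors at $s$ and $t$ arbitrarily. The compatible $s$-$t$ paths are now exactly the proper ones, and Theorem~\ref{thm:main} applies.
\end{proof}

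A \emph{trail} is a walk that repeats no edge. For trails no restriction on the transitions is needed. The next statement extends the fixed-parameter tractability of long closed trails in ordinary graphs~\cite{FG}.

\begin{corollary}
In any forbidden-transition graph, a compatible closed trail or $s$-$t$ trail of length at least $k$, if there is one, can be found in time $6.75^{k+o(k)}n^{\Oh(1)}$.
\end{corollary}
\begin{proof}
We use the edge-colored line graph of Nguyen~\cite{Nguyen}. It has a vertex for each edge of the input graph, and an edge of color $v$ for each permitted transition at $v$. Its properly colored cycles correspond to the compatible closed trails of the same length. For $s$-$t$ trails, join a new vertex $s'$ in color $s$ to all vertices that represent edges at $s$, and add $t'$ likewise. Compatible $s$-$t$ trails of length $\ell$ then correspond to properly colored $s'$-$t'$ paths of length $\ell+1$. Apply Theorem~\ref{thm:main}.
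\end{proof}

\section{Long linkages}\label{sec:linkage}

Let $T$ be a set of $2p\ge2$ vertices in a locally colored graph. A \emph{proper $T$-linkage} is a set of $p$ vertex-disjoint proper paths whose set of ends is $T$. The pairing of the terminals is not prescribed. The length of a linkage is its total number of edges.

\problem{Long Proper Linkage}{A locally colored graph $G$, a nonempty set $T\subseteq V(G)$ of even size, and an integer $k\ge1$.}{Find a shortest proper $T$-linkage among those of length at least $k$, or report that there is none.}

\begin{theorem}\label{thm:linkage}
\textsc{Long Proper Linkage} can be solved in time $2^{\Oh(k\log k)}n^{\Oh(1)}$.
\end{theorem}

The proof of Lemma~\ref{lem:prefix} does not extend to this setting, since a path of an optimal linkage may be forced to make room for the others. We use a Menger-type statement instead.

\begin{lemma}\label{lem:menger}
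Let $M$ be a matching in a graph $H$ whose exposed vertices are $u$, $v$, and $\tau$ others. If $H-\{u,v\}$ has a perfect matching and $H$ has more than $3\tau/2$ internally vertex-disjoint augmenting $u$-$v$ paths, then $H$ has a perfect matching.
\end{lemma}
\begin{proof}
Suppose not. Since $H$ has an even number of vertices, Tutte's theorem~\cite{Tutte} gives a set $Y$ such that $H-Y$ has at least $|Y|+2$ odd components. A perfect matching of $H-\{u,v\}$ shows that at most $|Y|$ of them avoid both $u$ and $v$. Hence $u$ and $v$ lie in two different odd components.

Call an odd component \emph{plain} if it has no exposed vertex and exactly one edge of $M$ leaves it. Let $\pi$ be the number of plain components. Let $Y'$ consist of the $|Y|-\pi$ vertices of $Y$ that $M$ does not match into a plain component. Let $\beta$ be the number of other odd components without an exposed vertex. Each of those sends at least three edges of $M$ to $Y'$, so $3\beta\le|Y'|$. Counting odd components gives $|Y|+2\le\pi+\beta+\tau+2$. Therefore
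\[
|Y'|\le\beta+\tau\le|Y'|/3+\tau,
\]
that is, $|Y'|\le3\tau/2$. So one of the given paths avoids $Y'$.

Follow this path from $u$. It leaves the component of $u$ for a vertex of $Y\setminus Y'$, and it does so by an edge outside $M$ because that component is not plain. Whenever the path enters $Y\setminus Y'$ by an edge outside $M$, it continues by an edge of $M$ into a plain component. This component does not contain $v$, and the only edge of $M$ that leaves it has just been used. So the path again enters $Y\setminus Y'$ by an edge outside $M$. It never reaches $v$, a contradiction.
\end{proof}

We will apply the lemma to shortcuts that meet an optimal linkage at places far from each other. The lemma lets us reroute the linkage through these shortcuts. A rerouting that uses one shortcut is an improvement. A rerouting that uses several is also an improvement, because it drops a long stretch of the linkage between two of them.

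\begin{proof}[Proof of Theorem~\ref{thm:linkage}]
Let $|T|=2p$. Build $H$ and $M$ by Construction~\ref{con}, and keep only one edge from each set of parallel edges. Call the edges outside $M$ \emph{links}. In this proof all links, including those inside gadgets, receive standard weights, and the edges of $M$ have weight zero.

For a perfect matching $N$, the path components of $M\sd N$ project to a proper $T$-linkage, and every proper $T$-linkage arises in this way. A linkage of length $\ell$ corresponds to $3\ell-2p$ links. If $p\ge k$, every linkage is long enough, and a lightest perfect matching solves the problem. So assume $p<k$ and put $\kappa=3k-2p$, which gives $p<\kappa<3k$. Call $N$ \emph{long} if the path components of $M\sd N$ contain at least $\kappa$ links. Our task is to find the lightest long perfect matching $N^\star$.

A \emph{chain} is a sequence $y_1,\dots,y_{2j}$ of distinct vertices such that
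\begin{itemize}
\item $y_1\in T$, and $y_iy_{i+1}$ is a link for every odd $i$;
\item for every even $i<2j$, either $y_iy_{i+1}\in M$ or $y_{i+1}\in T$.
\end{itemize}
The weight of a chain is that of its $j$ links. If a perfect matching $N$ contains these links, then each of them is connected to a terminal in $M\sd N$. Hence $N$ is long whenever $j\ge\kappa$.

\paragraph{Shortcuts.}
Suppose that $N^\star$ exists. By minimality, $M\sd N^\star$ contains no cycle. List its $p$ paths one after another to obtain a chain $x_1,\dots,x_r$, where $r\ge2\kappa$. If $r<4\kappa$, call this whole chain the \emph{head}. If $r\ge4\kappa$, the \emph{head} consists of the first $2\kappa$ vertices and the \emph{tail} of the last $2\kappa$. The tail read backwards is a chain, so every perfect matching that contains its links is long.

Let $r\ge4\kappa$. A \emph{segment} is a subpath $x_a,\dots,x_b$ of $M\sd N^\star$ with $a$ odd, $b$ even, and $a+3\le b\le2\kappa$. A \emph{shortcut} for a segment $P$ is an alternating path that has the same ends and the same length as $P$, begins and ends with a link, is lighter than $P$, and has no inner vertex in the head or the tail. The \emph{interior} of a shortcut is its set of inner vertices.

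\begin{claim}\label{cl:shortcuts}
For each segment $P$, there is a set of $\Oh(\kappa^4)$ vertices outside the head that meets every shortcut for $P$.
\end{claim}
\begin{proof}
Let $u,v$ be the ends of $P$. Let $K$ be the union of the paths of $M\sd N^\star$ with the head and the tail deleted. It consists of at most $p$ paths, each of which begins and ends with a link. Put $q=3p+1$ and $D=2q\kappa$. For a shortcut $Z$, let $B(Z)$ consist of its interior and all vertices of $K$ whose distance in $K$ from this interior is at most $D$. Then $|B(Z)|\le2\kappa(2D+1)=\Oh(\kappa^3)$.

Choose shortcuts $Z_1,Z_2,\dots$ greedily, each avoiding the sets $B(Z_i)$ of the earlier ones. If we get stuck before finding $q$ of them, the union of these sets proves the claim. So suppose that we find $Z_1,\dots,Z_q$. Their interiors are disjoint, and every path in $K$ between two different interiors has more than $D$ edges.

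Let $H'=K\cup Z_1\cup\dots\cup Z_q$. In $H'$, the matching $M\cap E(H')$ exposes exactly $u$, $v$, and the at most $2p$ ends of the paths of $K$. The paths $Z_i$ are augmenting for this matching. The links of $K$, together with the edges of $M$ that lie on some $Z_i$ but not in $K$, form a perfect matching $N_0\subseteq N^\star$ of $H'-\{u,v\}$. By Lemma~\ref{lem:menger}, the graph $H'$ has a perfect matching. It therefore has a $u$-$v$ path $Q$ that is augmenting for $N_0$. Put $N'=N_0\sd Q$. We show that
\begin{equation}\label{eq:gain}
w(N')<w(N_0)+w(P).
\end{equation}

All links of $K$ belong to $N_0$, so each link of $N'\setminus N_0$ lies on some $Z_i$. If $Q$ meets the interior of only one $Z_i$, then all these links lie on that $Z_i$. Thus $w(N')\le w(N_0)+w(Z_i)$, which gives~\eqref{eq:gain}.

Otherwise, take a minimal subpath of $Q$ between two different interiors. It avoids $u$ and $v$, and by minimality it uses no edge of any $Z_i$. So it lies in $K$ and has more than $D$ edges. At least $q\kappa$ of them are links, and these belong to $N_0\setminus N'$. On the other hand, the shortcuts have at most $q\kappa$ links in total. Hence $N'$ has no more links than $N_0$, and so it has fewer links than $N_0$ and $P$ together. Under standard weights this gives~\eqref{eq:gain}.

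Now replace $N_0\cup(P\setminus M)$ in $N^\star$ by $N'\cup(P\cap M)$. Both matchings cover exactly $V(H')\cup V(P)$, so the result is a perfect matching. It is long because it contains the links of the tail. By~\eqref{eq:gain} it is lighter than $N^\star$, a contradiction.
\end{proof}

If $r\ge4\kappa$, let $B$ consist of the tail, the terminals outside the head, and the sets of Claim~\ref{cl:shortcuts} for the at most $\kappa^2$ segments. If $r<4\kappa$, let $B=\emptyset$. In both cases $B$ avoids the head, contains all terminals outside it, and has size $\Oh(\kappa^6)$.

\paragraph{The algorithm.}
For each $j\in\{\kappa,\dots,2\kappa\}$, apply Lemma~\ref{lem:labels} to $V(H)$ with $a=2j$ and with $b$ equal to the above bound on $|B|$. For every listed map $\varphi$ and every vertex $z$ with $\varphi(z)=2j$, define layers as follows. Put $L_{2j}=\{z\}$. For $1\le i<2j$, put $L_i=\varphi^{-1}(i)\cap T$ if this set is nonempty, and $L_i=\varphi^{-1}(i)$ otherwise. Call a chain $y_1,\dots,y_{2j}$ \emph{layered} if $y_i\in L_i$ for all $i$.

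The layers are disjoint, so finding a lightest layered chain is a shortest-path problem in a directed acyclic graph. If there is such a chain, compute the lightest perfect matching that contains its links, if there is one. Return the lightest matching found over all choices. Every matching found is long, and the running time is $2^{\Oh(k\log k)}n^{\Oh(1)}$.

\paragraph{Correctness.}
Consider an iteration in which the head is $x_1,\dots,x_{2j}$, we have $z=x_{2j}$ and $\varphi(x_i)=i$ for all $i\le2j$, and $\varphi$ is zero on $B$. The head is then layered. We show that no layered chain $y_1,\dots,y_{2j}$ is lighter. Since distinct sets of links have distinct weights, this iteration then finds the links of the head, and hence $N^\star$.

If $x_i\in T$, then $L_i=\{x_i\}$, and otherwise $L_i$ contains no terminal. Thus for each even $i<2j$ there are two possibilities. Either $y_i=x_i$ and $y_{i+1}=x_{i+1}$ are terminals, or both $x_ix_{i+1}$ and $y_iy_{i+1}$ belong to $M$.

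If $r<4\kappa$, it follows that $y_1,\dots,y_{2j}$ lists disjoint augmenting paths that cover $T$. Augmenting $M$ along them gives a long perfect matching with the weight of this chain. So the chain is not lighter than the head.

Now let $r\ge4\kappa$. The two chains agree in positions $1$ and $2j$. For even $i<2j$, they agree in position $i$ if and only if they agree in position $i+1$. Hence every maximal interval $a+1,\dots,b-1$ of positions in which they differ has $a$ odd and $b$ even, and none of these positions holds a terminal. So $x_a,\dots,x_b$ is a segment, and $y_a,\dots,y_b$ is an alternating path with the same ends and length that begins and ends with a link. The inner vertices of the latter path avoid $B$, as their labels are nonzero. They also avoid the head, whose only vertex with label $i$ is $x_i$.

Outside these subpaths the two chains have the same links. If the chain $y_1,\dots,y_{2j}$ were lighter than the head, one of the paths $y_a,\dots,y_b$ would therefore be a shortcut that avoids $B$. This contradicts the choice of $B$.
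\end{proof}

\begin{corollary}
Given a directed graph, vertex sets $S_1,S_2$, and integers $p,k$, one can find $p$ vertex-disjoint paths from $S_1$ to $S_2$ with at least $k$ vertices in total, if they exist, in time $2^{\Oh(k\log k)}n^{\Oh(1)}$.
\end{corollary}
\begin{proof}
If $p\ge k$, a flow computation suffices. Otherwise add $p$ sources with arcs to all of $S_1$ and $p$ sinks with arcs from all of $S_2$. View the result as a locally colored graph, and let $T$ be the set of new vertices. A proper path between two terminals is a directed path from a source to a sink. A family of $p$ paths with $\nu$ vertices in total thus corresponds to a proper $T$-linkage of length $\nu+p$. Apply Theorem~\ref{thm:linkage} with parameter $k+p<2k$.
\end{proof}

\section{Conclusions}

Long cycles, long $s$-$t$ paths, and long linkages remain fixed-parameter tractable when directed graphs are replaced by edge-colored graphs. With arbitrary weights we have proved this only for cycles. The proof of Theorem~\ref{thm:weighted} opens the cycle at its lightest stretch, and a path with prescribed ends offers no such choice. When the prefix is heavy, the path $R$ in Lemma~\ref{lem:prefix} may have many light edges, and we lose control of the number of deleted vertices. Is finding a minimum-weight properly colored $s$-$t$ path with at least $k$ edges fixed-parameter tractable in $k$?

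\end{document}
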